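# Optimal distribution-free sequential change detection with minimal memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much memory is needed to detect a change between two unknown and unrestricted laws as fast as an oracle who knows both. Conformal e-detectors were recently shown to attain the oracle's first-order delay, but they store the whole stream. We attain the same delay, with finite-sample distribution-free validity, using $\log_2\log\gamma$ bits plus a term that diverges arbitrarily slowly, where $\gamma$ is the average run length (ARL). When the probability of false alarm (PFA) is controlled, the same holds with the current time in place of $\gamma$. This amount is necessary even for the oracle, whenever the log-likelihood ratio has a density. For such pairs we prove that the best detector with $s\log\gamma$ states has relative excess delay asymptotic to $1/(24\,\mathrm{KL}\,s^2)$ as $s\to\infty$. For bounded log-likelihood ratios we also find, to first order, the number of states needed for any superlogarithmic delay. It shows that distribution-free validity has a real cost in memory, of at most one bit.

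**Keywords:** Distribution-free inference; sequential changepoint detection; finite memory; probability of false alarm; average run length; detection delay.

## 1 Introduction

A router that watches millions of flows, or a sensor that runs unattended for years, cannot keep the data it has seen. It must summarize each stream in a small register and still notice quickly when the stream changes. Usually it has no model for the stream, either before or after the change. It is therefore natural to ask how small the register can be before detection slows down.

We consider independent observations in a measurable space $\mathcal X$ with
$$X_1,\dots,X_T\overset{\rm iid}{\sim}P_0,\qquad X_{T+1},X_{T+2},\dots\overset{\rm iid}{\sim}P_1 .$$
Their joint law is $\mathbb P_{P_0,T,P_1}$, and $\mathbb P_{P,\infty}$ is the law of an iid stream from $P$. A detector is a stopping time $\tau$. It is PFA-valid at level $\alpha$ if $\mathbb P_{P,\infty}(\tau<\infty)\le\alpha$ for every $P$. In the ARL regime we ask that $\mathbb E_{P,\infty}\tau\ge\gamma$ and, to exclude frequent early alarms, that
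$$\mathbb P_{P,\infty}(\tau\le m)\le m/\gamma\qquad\text{for all }m\ge1. \tag{1}$$

Put $D:=D_{\rm KL}(P_1\|P_0)$. Even when both laws are known, the delay cannot be smaller, to first order, than $\log T/D$ under PFA control or $\log\gamma/D$ under ARL control (Lorden, 1971; Lai, 1998; Bhattacharyya and Ramdas, 2026). Bhattacharyya and Ramdas showed that a single conformal procedure attains these delays at late changepoints for every pair with $0<D<\infty$. Their algorithm keeps every observation and updates $t(t+1)/2$ products at time $t$. The CUSUM rule of Page (1954) keeps one number, but needs both laws.

One might suspect that a large memory is the price of not knowing the laws. We show that it is not. We measure memory as Hellman and Cover (1970) did, by the number $S$ of states of a time-invariant machine, so that every counter, clock and stored digit is charged. The results in the ARL regime are as follows.

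| Number of states | Best possible delay |
|---|---|
| $S=o(\log\gamma)$ | Superlogarithmic, for every pair with $0<D<\infty$ |
| $S=s\log\gamma$, $s$ small | Given by an explicit power law, if the log-likelihood ratio is bounded |
| $S=s\log\gamma$, $s$ large | About $\frac{\log\gamma}{D}\big(1+\frac1{24Ds^2}\big)$, if the log-likelihood ratio has a density |
| $S/\log\gamma\to\infty$ | $(1+o(1))\frac{\log\gamma}{D}$, attained for all pairs by one distribution-free detector |

The obstacle in the last row is calibration. An estimate of $P_0$ may be badly wrong only with probability about $1/\gamma$, so it must rest on order $\log\gamma$ observations. A histogram of that many observations on $K$ cells has order $(\log\gamma)^{K-1}$ states, and $K$ must diverge. We never form this histogram. Instead we guess $P_0$ from a short block and use one counter to verify the guess. The same counter then runs a CUSUM.

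**Notation.** We write $\mathbb P_T:=\mathbb P_{P_0,T,P_1}$, $B:=\log\gamma$ and $I_N:=\{N,\dots,2N-1\}$. If $P_1\ll P_0$, then $L:=dP_1/dP_0$, and $Z$ denotes $\log L(X)$ with $X\sim P_1$. We set $1/\infty:=0$. Throughout, $\omega$ is an arbitrary positive function tending to infinity.

### 1.1 Summary of contributions

- **Optimal distribution-free detection in doubly logarithmic memory.** We construct an ARL-valid detector with $\omega(\gamma)\log\gamma$ states, and a PFA-valid detector that uses $\omega(t)\log t$ states by time $t$. Both attain the oracle's first-order delay for every pair $P_0\ne P_1$, including pairs with $D=\infty$ (Theorems 3.2 and 3.3).

- **A sharp memory–delay law.** We identify the excess delay $1/(24Ds^2)$, with a lower bound that covers all randomized finite-state detectors (Theorem 3.4). Hence the memory of our detectors cannot be reduced, even if both laws are known (Corollary 3.5).

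- **The price of distribution-free validity.** Let $\ell$ be the essential range of $\log L$. Detecting a change near time $N$ within $d$ steps takes $\ell^{-1}\log(\gamma/d)$ states if false alarms are controlled under $P_0$ alone. It takes a further $\ell^{-1}\log(\gamma/N)$ states if they are controlled under every law (Theorem 3.6).

### 1.2 Related Work

**Distribution-free methods.** Conformal martingales give exact validity under exchangeability (Vovk, 2021). Besides Bhattacharyya and Ramdas (2026), the closest optimality result is that of Saha and Ramdas (2026), who aggregate e-processes over all past starting times. Liu, Prinster and Orabona (2026) bound the delay of conditional conformal martingales for shifts that a constant bet can detect. Malik and Bansal (2021) combine an empirical pre-change law with a universal code on a finite alphabet.

**Computationally light methods.** Window-limited rules keep order $\log\gamma$ observations (Lai, 1998). Lorden and Pollak (2008) obtain asymptotic optimality in an exponential family with three real-valued registers. Nonparametric proposals use binning (Lau, Tay and Veeravalli, 2019), functional pruning (Romano, Eckley and Fearnhead, 2024), or random features with logarithmic cost (Kalinke and Gavioli-Akilagun, 2025). Xie and Cardone (2026) limit the number of bits per measurement, which is a different constraint. We know of no earlier matching upper and lower bounds on the number of states.

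**Finite-memory inference.** Hellman and Cover (1970) found the limiting error of the best $S$-state test between two simple hypotheses. The quantity $\ell$, and the walk driven by extreme likelihood ratios, are theirs. The oracle half of Theorem 3.6 is an analogue of their theorem. Leighton and Rivest (1986) used spanning-tree formulas for lower bounds in this model. Berg, Ordentlich and Shayevitz (2024) survey the area and stress how little is known about trade-offs between memory and sample size.

**Borrowed devices.** Our calibration step resembles the majority vote of Boyer and Moore (1991). Our block score is a version of the statistic of Hoeffding (1965), and our randomized clock follows Morris (1978). The constant $1/24$ comes from the quantization error $\Delta^2/12$ of Bennett (1948). The work in Theorem 3.4 is to show that no machine can avoid that error.

**Outline of the paper.** Section 2 gives the model and the construction. Section 3 states the optimality results, and Section 4 concludes. Appendix A collects auxiliary lemmas and Appendix B contains the proofs.

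## 2 Background and Main Results

### 2.1 Preliminaries

**Definition 2.1 (Detector with $S$ states).** Let $\mathcal S$ be a set of $S$ states, and let $\dagger$ be an additional absorbing alarm state. A detector starts at a fixed $Y_0\in\mathcal S$ and evolves by
$$Y_t=\Phi(Y_{t-1},X_t,\lambda_t),\qquad \tau:=\inf\{t:Y_t=\dagger\}.$$
The map $\Phi$ is measurable and does not depend on $t$. The randomizers $\lambda_t$ are iid $U(0,1)$ and independent of the data.

Such a detector carries $\log_2S$ bits from one observation to the next. We also allow $\mathcal S=\{1,2,\dots\}$ with $\dagger=0$. The number of states *used by time $t$* is then $\max_{i\le t}Y_i$. As is standard, the fixed rule $\Phi$ is not charged. A clock is charged, since a free clock can substitute for memory (Cover, 1969).

We assume only that the $\sigma$-field of $\mathcal X$ is generated by countably many sets $A_1,A_2,\dots$, as in every standard Borel space. The *$k$-pattern* of $x$ is $(\mathbf 1_{A_i}(x))_{i\le k}$. The divergence between the laws of the $k$-patterns increases to $D$ (Gray, 2011). The variational formula for relative entropy then gives the following fact.

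> **(V)** If $D'<D$, there is a real function $f$ of some $k_0$-pattern with $\mathbb E_{P_0}e^f=1$ and $\mathbb E_{P_1}f>D'$.

### 2.2 Our method for distribution-free change detection

Fix a resolution $k\ge1$ and an integer height $H\ge2$. Put $K:=2^k$. Let $b=b_k$ be the least positive integer with
$$K\log(b+1)+3\le b/(2k^2),\tag{2}$$
and put $C_k:=(b+1)^{2K}$. Neither $b_k$ nor $C_k$ depends on $H$.

The *module* $\mathcal M(k,H)$ cuts the stream into blocks of length $b$. It computes the empirical law $\widehat Q$ of the $k$-patterns in each block, and it stores one reference law $R$ and one counter $c$. For probability vectors on the $K$ patterns, define
$$\kappa_R(Q):=\inf\{D_{\rm KL}(Q\|P'):\|P'-R\|_1\le3/k\}.$$

**Algorithm 1: the module $\mathcal M(k,H)$.**

1. *Guess.* Read a block. Set $R\leftarrow\widehat Q$ and $c\leftarrow1$.
2. *Verify.* For each further block, add one to $c$ if $\|\widehat Q-R\|_1\le2/k$, and subtract one otherwise. If $c=0$, return to step 1. If $c=H$, accept $R$, set $c\leftarrow0$, and go to step 3.
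3. *Monitor.* For each further block, set
$$W:=\lfloor b\,\kappa_R(\widehat Q)-K\log(b+1)\rfloor,\qquad c\leftarrow\max(0,c+W).$$
Raise the alarm when $c\ge H$.

A single guess is unreliable, but a bad guess survives verification only with probability exponentially small in $H$. This gives the following finite-sample guarantees.

**Theorem 2.2 (Distribution-free validity and delay of a module).** *The module $\mathcal M(k,H)$ is nonrandomized and has at most $2HC_k$ states.*

1. *For every $P$ and every $m\ge1$, $\ \mathbb P_{P,\infty}(\tau\le m)\le me^{-H}$.*
2. *Let $f$ be a function of the $k$-pattern with $\mathbb E_{P_0}e^f=1$. Put $F:=\|f\|_\infty$, and suppose $\mu:=\mathbb E_{P_1}f-7e^F/k>0$. Then, for every $T\ge1$ and every multiple $r$ of $b$ with $r\mu\ge H$,*
$$\mathbb P_T(\tau>T+b+r)\le\frac{3bH}{T}+e^{-H}+\exp\Big\{-\frac{(r\mu-H)^2}{2rF^2}\Big\}.\tag{3}$$

Thus the false-alarm level enters the number of states only through the factor $H$, whatever the resolution.

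**Refining the module over time.** A *ladder* is specified by modules $\mathcal M(k_j,H_j)$ and numbers $\nu_j\in[1,\infty]$. At level $j$ it runs the $j$th module. After each observation, with probability $1/\nu_j$, it erases its memory and starts level $j+1$. The state set is the disjoint union of the modules' state sets, so the ladder needs no clock. We write $J_t$ for the level after $t$ observations. The switching times are independent of the data.

## 3 Optimality properties under a memory constraint

We first fix the benchmark. Let $\delta\in(0,1)$, and let $N=N_\gamma$ satisfy
$$\log\gamma=o(N),\qquad N=o(\gamma),\tag{4}$$
which is the late-changepoint regime of Bhattacharyya and Ramdas (2026). A detector *has window $d$* if
$$\mathbb P_T(T<\tau\le T+d)\ge1-\delta\qquad\text{for all }T\in I_N.\tag{5}$$

The class "or" consists of detectors that satisfy (1) for $P=P_0$. The class "df" consists of those that satisfy (1) for every $P$. In both classes the detector may be tailored to $P_0$, $P_1$ and $N$. Let $S^*_{\rm or}(d)$ and $S^*_{\rm df}(d)$ be the least numbers of states that allow window $d$. Let $d^*_{\rm or}(S)$ and $d^*_{\rm df}(S)$ be the least windows attainable with at most $S$ states.

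### 3.1 An impossibility result

**Proposition 3.1 (Logarithmic delay needs logarithmically many states).** *Assume (4) and $0<D<\infty$. For every $A>0$ there is $c>0$ such that $S^*_{\rm or}(\lceil A\log\gamma\rceil)\ge c\log\gamma$ for all large $\gamma$.*

Thus even an oracle that is content with the right order of delay needs $\log_2\log\gamma-O(1)$ bits.

### 3.2 Upper bounds on detection delay

Arbitrarily little more memory gives the sharp constant for all pairs at once. The next two detectors depend only on the error level, on $\omega$, and on the sets $A_i$.

**Theorem 3.2 (ARL control).** *For all large $\gamma$ there is a detector $\tau_\gamma$ with at most $\omega(\gamma)\log\gamma$ states such that the following hold.*

1. *For every $P$, (1) holds and $\gamma\le\mathbb E_{P,\infty}\tau_\gamma\le4\gamma$.*
2. *For every $P_0\ne P_1$, every $A>1/D$ and every $T=T_\gamma$ with $T/\log\gamma\to\infty$,*
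$$\mathbb P_T(\tau_\gamma\le T+A\log\gamma)\to1.$$
3. *For every $P_0\ne P_1$,*
$$\limsup_{\gamma\to\infty}\ \sup_{(\log\gamma)^4\le T\le\gamma}\frac{\mathbb E_T[\tau_\gamma-T\mid\tau_\gamma>T]}{\log\gamma}\le\frac1D .$$

**Theorem 3.3 (PFA control).** *For every $\alpha\in(0,1)$ there is a detector $\tau$ with states $\{1,2,\dots\}$ such that the following hold.*

1. *For every $P$, $\ \mathbb P_{P,\infty}(\tau<\infty)\le\alpha$.*
2. *Whatever the data, almost surely it uses at most $\omega(t)\log t$ states by time $t$, for all large $t$.*
3. *For every $P_0\ne P_1$ and every $A>1/D$, $\ \mathbb P_T(\tau\le T+A\log T)\to1$ as $T\to\infty$.*

The second detector uses exponentially fewer bits than it would take to record the current time.

### 3.3 A restricted minimax guarantee for large memory

We next show that the factor $\omega$ cannot be replaced by a constant, and we quantify the loss when it is.

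**Theorem 3.4 (Sharp memory–delay law).** *Assume (4) and $0<D<\infty$, and suppose that $Z$ has a Lebesgue density. For $d^*=d^*_{\rm or}$ and for $d^*=d^*_{\rm df}$,*
$$\lim_{s\to\infty}s^2\liminf_{\gamma\to\infty}\Big(\frac{d^*(s\log\gamma)}{\log\gamma/D}-1\Big)=\lim_{s\to\infty}s^2\limsup_{\gamma\to\infty}\Big(\frac{d^*(s\log\gamma)}{\log\gamma/D}-1\Big)=\frac1{24D}.$$

The idea of the lower bound is that every detector contains a hidden likelihood-ratio statistic, namely the logarithm of its no-change probability of raising an alarm soon. This statistic must travel a distance of about $\log\gamma$ while taking only $s\log\gamma$ values. The rounding errors it incurs cost time.

**Corollary 3.5 (Theorems 3.2 and 3.3 use minimal memory).** *Let $(P_0,P_1)$ be as in Theorem 3.4, for example two Gaussian laws with different means and equal variance.*

1. *If $d^*_{\rm or}(S_\gamma)\sim\log\gamma/D$, then $S_\gamma/\log\gamma\to\infty$.*
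2. *Suppose a detector has PFA at most $\alpha<1$ under $P_0$ and satisfies part 3 of Theorem 3.3 for this pair. Then there is no constant $s$ with $\mathbb P_T(\max_{t\le2T}Y_t\le s\log T)\to1$.*

Thus any ARL memory budget that lets an oracle be first-order optimal for one Gaussian shift also lets a distribution-free detector be first-order optimal for every change.

### 3.4 A restricted minimax guarantee for small memory

When memory is scarce, distribution-free validity has a visible cost. Define
$$\ell:=\log\frac{\operatorname{ess\,sup}_{P_0}L}{\operatorname{ess\,inf}_{P_0}L}.$$

**Theorem 3.6 (The price of distribution-free validity).** *Assume (4), $P_1\ll P_0$ and $0<\ell<\infty$. If $d\le N$ and $d/\log\gamma\to\infty$, then*
$$S^*_{\rm or}(d)=\frac{\log(\gamma/d)}{\ell}+o(\log\gamma),\qquad S^*_{\rm df}(d)=\frac{\log(\gamma/d)+\log(\gamma/N)}{\ell}+o(\log\gamma).$$
*The lower bounds are nonasymptotic. For all $\gamma>1$ and $2\le d\le N$, with $p:=1-\delta$,*
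$$\ell S^*_{\rm or}(d)\ge\log\frac{p^2\gamma}{96\,d},\qquad \ell S^*_{\rm df}(d)\ge\log\frac{p^4\gamma^2}{2^{14}Nd}.\tag{6}$$

The extra term pays for certifying that the stream did not follow $P_1$ from the start. Since $d\le N$, it at most doubles the leading term, which amounts to one bit. That bit can matter greatly.

**Example 3.7.** Let $P_0=U(0,1)$ and $P_1(dx)\propto e^x\,dx$ on $[0,1]$, so that $\ell=1$. Take $N=\lfloor\sqrt\gamma\rfloor$ and $s\log\gamma$ states, with $1<s<3/2$. The oracle attains a window of $\gamma^{o(1)}$. The best distribution-free window is $\gamma^{3/2-s+o(1)}$.

## 4 Conclusion

A slowly growing histogram and a single counter suffice for first-order optimal distribution-free change detection. For pairs whose log-likelihood ratio has a density, an oracle cannot manage with less. Below this budget we have described how the delay deteriorates, and how much of the loss is due to distribution-free validity.

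The results have limits. As in Bhattacharyya and Ramdas (2026), the delay asymptotics are pointwise in the pair. Our constants $b_k$ and $C_k$ are large and have not been tuned for practice. Our bound on the conditional mean delay needs $T\ge(\log\gamma)^4$, whereas theirs, with unlimited memory, needs only $T/\log\gamma\to\infty$. Finally, we have determined both ends of the memory–delay curve, but not its value at every intermediate $s$.

## Appendix A: Auxiliary Lemmas

Write $\mathbb P^y_i$ and $\mathbb E^y_i$ for a detector started at state $y$ and fed iid data from $P_i$. Recall that $p=1-\delta$. For an integer $d\ge2$, put
$$\rho:=1-1/d,\qquad u(y):=\mathbb E_0^y\rho^\tau,\qquad u(\dagger):=1,$$
and note that $\rho^d\ge1/4$.

**Lemma A.1 (Simple walks).** *Consider a walk with iid steps $+1,-1,0$ of probabilities $q_+$, $q_-$, $1-q_+-q_-$. Its odds are $r:=q_+/q_-$.*

1. *It ever rises by $n$ with probability at most $r^n$, and ever falls by $n$ with probability at most $r^{-n}$. If $q_+>q_-$, the mean time to rise by $n$ is $n/(q_+-q_-)$.*
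2. *If $q_++q_-=1$, the mean time to hit $\{0,H\}$ is at most $2(H-1)$ from $1$, and at most $H^2$ from any point of $\{1,\dots,H-1\}$.*

**Lemma A.2 (A sensitive state).** *Let $2\le d\le N$. Suppose a finite-state detector satisfies (5), and satisfies (1) for $P=P_0$ and all $m\ge N$. Then there is $x\in\mathcal S$ with*
$$u(x)\le\frac{6d}{p\gamma}\qquad\text{and}\qquad\mathbb P_1^x(\tau\le d)\ge\frac p2 .$$

**Lemma A.3 (Comparison of exit probabilities).** *Suppose $\ell<\infty$. Kill a finite-state detector with a fixed positive probability before each step. Let $G\subseteq\mathcal S$ and $G'\subseteq(\mathcal S\cup\{\dagger\})\setminus G$. For $y\in G$, let $h_i(y)$ be the $\mathbb P_i^y$-probability that the detector first leaves $G$ by entering $G'$, before being killed. Then*
$$e^{-\ell|G|}h_0(y)\le h_1(y)\le e^{\ell|G|}h_0(y).$$

**Lemma A.4 (An approximate Poisson equation).** *Let $Z$ have a Lebesgue density and finite mean $D$. For every $\eta>0$ there is $C<\infty$ with the following property. For every measurable $\psi:\mathbb R\to[0,1]$ there is a measurable $\Psi$ such that, for all $v,z\in\mathbb R$,*

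- (a) $\ |\Psi(v)-\int_0^v\psi|\le C$;
- (b) $\ |\Psi(v+z)-\Psi(v)|\le\eta+C|z|$;
- (c) $\ \mathbb E\Psi(v+Z)-\Psi(v)\le D\,\mathbb E\psi(v+Z)+\eta$.

## Appendix B: Proofs

**Proof of Theorem 2.2.** The state consists of the counts in the current block, the reference $R$, and the phase together with the counter. These take at most $(b+1)^K$, $(b+1)^K$ and $2H$ values. We identify each law with the law of its $k$-pattern.

There are at most $(b+1)^K$ empirical laws $Q$, and under $P$ each has probability at most $e^{-bD_{\rm KL}(Q\|P)}$. Together with Pinsker's inequality and (2), this gives
$$\mathbb E\,e^{bD_{\rm KL}(\widehat Q\|P)}\le(b+1)^K,\qquad\mathbb P(\|\widehat Q-P\|_1>1/k)\le e^{-3}<1/20.\tag{7}$$

*Calibration.* Call one pass through steps 1 and 2 an attempt. Under $\mathbb P_{P,\infty}$ the attempts are iid. If $\|R-P\|_1\le1/k$, the counter has odds at least $19$, by (7). So an attempt ends in acceptance with probability at least $\frac{19}{20}\cdot\frac{18}{19}=\frac9{10}$.

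Call $R$ *accurate* if $\|R-P\|_1\le3/k$. For an inaccurate $R$ the odds are at most $1/19$. Hence
$$\mathbb P_{P,\infty}(\text{the accepted }R\text{ is inaccurate})\le\tfrac{10}9\,19^{1-H}\le\tfrac12e^{-H}.\tag{8}$$

Let $\sigma$ be the time of acceptance. By Lemma A.1, an attempt takes at most $2H$ blocks on average, so Wald's identity gives $\mathbb E\sigma\le3bH$. From any calibration state at the end of a block, the mean number of remaining blocks is at most $H^2+3H\le3H^2$. Markov's inequality and the Markov property yield
$$\mathbb P(\sigma>T)\le3bH/T,\qquad\mathbb P(\sigma>6bH^2i)\le2^{-i}\quad(i\in\mathbb N).\tag{9}$$

*Part 1.* If $R$ is accurate, then $\kappa_R(\widehat Q)\le D_{\rm KL}(\widehat Q\|P)$, so $\mathbb Ee^W\le1$ by (7). An alarm by time $m$ requires the partial sums of $W$, started at one of at most $m/b$ blocks, to reach $H$. By Ville's inequality this has probability at most $(m/b)e^{-H}$. Add (8) and use $b\ge2$.

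*Part 2.* Suppose a reference that is accurate for $P_0$ has been accepted by time $T$. Every $P'$ in the definition of $\kappa_R$ is then within $6/k$ of $P_0$. Therefore
$$D_{\rm KL}(\widehat Q\|P')\ge\mathbb E_{\widehat Q}f-\log\mathbb E_{P'}e^f\ge\mathbb E_{\widehat Q}f-6e^F/k .$$
Since $K\log(b+1)+1\le b/k$, it follows that
$$W\ge\sum_{i\in\text{block}}\{f(X_i)-7e^F/k\}.\tag{10}$$

Fewer than $b$ post-change observations precede the first complete post-change block. The alarm has been raised once the sums in (10), accumulated over complete post-change blocks, reach $H$. Hoeffding's inequality for $r$ such observations, with (8) and (9), proves (3). On the same event, Wald's identity also gives
$$\mathbb E_T[(\tau-T)^+\mid X_1,\dots,X_T]\le b+(H+bF)/\mu.\tag{11}$$
∎

**Proof of Theorem 3.2.** Put $H:=\lceil\log(4\gamma)\rceil$, so that $H\le2B$ for large $\gamma$. Put $n_j:=2^{j+1}(j+1)b_{j+1}$. Let $k$ be the largest integer with
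$$k(C_k+n_k)\le\tfrac14\min\{\omega(\gamma),B\}.$$
Then $k\to\infty$ and $b_k\le\sqrt B$.

Use the ladder of modules $\mathcal M(j,H)$, $j\le k$, with $\nu_j:=n_jH$ for $j<k$ and $\nu_k:=\infty$. In addition, raise an alarm independently with probability $1/(4\gamma)$ at each step. The number of states is at most $2HkC_k\le\omega(\gamma)B$.

*Part 1.* Condition on the switching times and apply Theorem 2.2 to each level. This gives
$$\mathbb P_{P,\infty}(\tau_\gamma\le m)\le me^{-H}+m/(4\gamma)\le m/(2\gamma).$$
Hence $\mathbb E_{P,\infty}\tau_\gamma\ge\sum_{m\ge0}(1-m/(2\gamma))^+\ge\gamma$. The independent alarm bounds the mean remaining time from any state by $4\gamma$.

*Part 2.* By (V), fix $f$ with $\mathbb E_{P_1}f>1/A$. Take any $j_0\ge\max(k_0,2)$ with $\mathbb E_{P_1}f-7e^F/j_0>1/A$. We exclude three events, each determined by the switching times.

- The event $J_T<j_0$ has probability at most $\sum_{j<j_0}n_jH/T\to0$.
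- Some level $j\ge j_0$ is entered during $(T-jb_jH,T]$ with probability at most $\sum_{j\ge j_0}jb_jH/\nu_{j-1}\le2^{1-j_0}$.
- A level $j\ge j_0$ is left during $(T,T+AB]$ with probability at most $A/n_{j_0}$.

Outside these events, a module of resolution $j\ge j_0$ reads at least $jb_jH$ pre-change observations and keeps running through the window. Apply (3) with the largest multiple $r$ of $b_j$ such that $b_j+r\le AB$. Since $r\sim AB$ and $H\sim B$, the bound is at most $3/j_0+o(1)$, uniformly in $j$. Let $\gamma\to\infty$ and then $j_0\to\infty$.

*Part 3.* Let $B^4\le T\le\gamma$. Since $2kn_kH\le B^2$, the last level is reached by time $T/2$ except with probability at most $3ke^{-B^2}$. By (8) and (9), it then accepts an accurate reference by time $T$, except with probability $O(\gamma^{-2})$.

Use (11) on the resulting event, and the bound $4\gamma$ on its complement. As $\mathbb P_T(\tau_\gamma>T)\ge1/2$,
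$$\mathbb E_T[\tau_\gamma-T\mid\tau_\gamma>T]\le b_k+\frac{H+b_kF}{\mathbb E_{P_1}f-7e^F/k}+O(1/\gamma),$$
uniformly in $T$. Divide by $B$, let $\gamma\to\infty$, and use (V). ∎

**Proof of Theorem 3.3.** By decreasing $\omega$, we may assume that it is nondecreasing and that $\omega(t)\le\log t$. Put $a_1:=1$. Given $a_j$, let $k_j$ be the largest $k\le j$ with
$$(k+1)C_k\le\omega(e^{a_j/6})^{1/2},$$
or $k_j:=1$ if there is none. Set
$$a_{j+1}:=(1+1/k_j)a_j,\qquad\nu_j:=e^{a_j},\qquad H_j:=\lceil a_j+\log\{j(j+1)/\alpha\}\rceil .$$
By induction $a_j\ge j$. Hence $k_j\uparrow\infty$, $a_{j+1}/a_j\to1$ and $H_j\sim a_j$. Use the ladder of modules $\mathcal M(k_j,H_j)$, and number its states level by level.

*Part 1.* Level $j$ reads $\nu_j$ observations on average. By Theorem 2.2, the PFA is at most $\sum_j\nu_je^{-H_j}\le\alpha$.

*Part 2.* Since $k_i\le k_j$ for $i\le j$, we have $\sum_{i\le j}a_i\le(k_j+1)a_j$. So the first $j$ levels contain $O((k_j+1)C_{k_j}a_j)$ states.

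Let $j(t)$ be the first $j$ with $a_j\ge3\log t$. Then $a_{j(t)}\le6\log t$ for $t\ge2$, and $\mathbb P(J_t>j(t))\le t/\nu_{j(t)}\le t^{-2}$. By the Borel–Cantelli lemma, eventually only $O(\omega(t)^{1/2}\log t)$ states have been used by time $t$.

*Part 3.* Let $j_-$ and $j_+$ be the first levels with $\nu_j\ge T^{3/4}$ and $\nu_j\ge T\log T$, respectively.

- The mean time to reach level $j_-$ is at most $T^{3/4}\log T$, so it is reached by time $T/2$ with probability tending to one.
- Given this, a switch within $\sqrt T$ steps of $T$ has probability $O(T^{-1/4})$.
- We have $\mathbb P(J_T>j_+)\le1/\log T$.

So, with probability tending to one, a single module runs from $T-\sqrt T$ to $T+\sqrt T$. It has $k\ge k_{j_-}\to\infty$, $b\le\sqrt{\log T}$ and $H\le(1+o(1))\log T$. Condition on the switching times, and apply (3) with $\mathbb E_{P_1}f>1/A$ and the largest multiple $r$ of $b$ such that $b+r\le A\log T$. All three terms tend to zero. ∎

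**The hidden statistic.** The next two lower bounds share the following setup. Start the detector at the state $x$ of Lemma A.2 and feed it data from $P_1$. Let $\mathcal F_t$ be generated by the observations and randomizers up to time $t$. Put
$$Z_t:=\log L(X_t),\qquad V_t:=\log u(Y_t).$$
Call step $t$ *active* if $Y_{t-1}\ne\dagger$ and $u(Y_{t-1})>0$. Put $\xi_t:=V_t-V_{t-1}-Z_t\in[-\infty,\infty)$ at active steps, and $\xi_t:=0$ otherwise.

For $y\in\mathcal S$ we have $\mathbb E_1^y[u(Y_1)/L(X_1)]\le\mathbb E_0^yu(Y_1)=u(y)/\rho$. Hence
$$\mathbb E_1^x[e^{\xi_t}\mid\mathcal F_{t-1}]\le1/\rho\le2.\tag{12}$$

The event $E:=\{\tau\le d\}$ has probability at least $p/2$. Since $P_1\ll P_0$, a state with $u(y)=0$ cannot lead to an alarm under $P_1$. So almost surely on $E$ all steps $t\le\tau$ are active, and
$$\sum_{t\le\tau}(Z_t+\xi_t)=-V_0\ge B-\log(6d/p).\tag{13}$$
Finally, $Z$ is integrable, because $D<\infty$ and $\mathbb E(-Z)^+\le1/e$.

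**Proof of Proposition 3.1.** Take $d=\lceil AB\rceil$. The process $V$ takes at most $S+1$ values, so its running maximum increases at most $S$ times. For any $w>0$, (13) therefore gives, on $E$,
$$B-\log(6d/p)\le wS+\sum_{t\le d}(Z_t+\xi_t-w)^+.$$
By (12), each summand has mean at most $\mathbb E(Z-w/2)^++2e^{-w/2}$. By Markov's inequality we can fix $w$, independently of $\gamma$, so that the sum exceeds $B/2$ with probability less than $p/2$. Thus $wS\ge B/2-\log(6d/p)$. ∎

**Proof of Theorem 3.4: lower bound.** Since $d^*_{\rm or}\le d^*_{\rm df}$, it suffices to treat the oracle. Fix $\eta\in(0,1/2)$, and then a large $s$. The constants $c_\eta,C_\eta,C'_\eta$ below depend only on $\eta$ and the law of $Z$.

Consider, along any sequence $\gamma\to\infty$, detectors with at most $sB$ states and window $d\ge2$. We may assume
$$Dd\le B\{1+1/(Ds^2)\}\le2B,$$
since larger windows already satisfy the desired bound. The estimates below hold on $E$, outside an event whose probability tends to zero. They therefore hold simultaneously with positive probability.

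*Step 1: rounding errors cost time.* Define
$$\phi(z):=\log(1-\eta+\eta e^z)-\eta z.$$
This function is convex and nonnegative. It satisfies $\phi(z)\sim\eta(1-\eta)z^2/2$ as $z\to0$, and $\phi(z)\ge c_\eta\min(z^2,|z|)$ for all $z$.

By (12), the process $\rho^t\prod_{i\le t}(1-\eta+\eta e^{\xi_i})$ is a nonnegative supermartingale. By Ville's inequality, with probability at least $1-1/B$ the product is at most $4B$ for all $t\le d$. By the law of large numbers, $\sum_{t\le\tau}Z_t\le Dd+o(B)$. Combining these two facts with (13) gives
$$\frac1\eta\sum_{t\le\tau}\phi(\xi_t)\le-\sum_{t\le\tau}\xi_t+o(B)\le Dd-B+o(B).\tag{14}$$
The right side is at most $B/(Ds^2)+o(B)$. Since $|z|\le1/s+s\min(z^2,|z|)$ for $s\ge1$, we obtain
$$\sum_{t\le\tau}|\xi_t|\le C_\eta B/s+o(B).\tag{15}$$

*Step 2: few states leave gaps.* Let $\Lambda$ be the set of finite values of $\log u$, and define
$$\psi(v):=\min\{1,s\operatorname{dist}(v,\Lambda)\}^2 .$$
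Since $V_t\in\Lambda$, we have $|\xi_t|\ge\operatorname{dist}(V_{t-1}+Z_t,\Lambda)$. Thus, once $s$ is large in terms of $\eta$,
$$\frac{\phi(\xi_t)}\eta\ge\frac{1-2\eta}{2s^2}\,\psi(V_{t-1}+Z_t).\tag{16}$$

Both $V_0$ and $0$ lie in $\Lambda$, which cuts $[V_0,0]$ into at most $sB$ gaps. The integral of $\psi$ over a gap of length $l$ is $m(sl)/s$, where
$$m(y):=2\int_0^{y/2}\min(1,z)^2\,dz.$$
The function $m$ is convex and increasing, and it equals $y^3/12$ on $[0,2]$. Jensen's inequality, the monotonicity of $m(y)/y$, and (13) give
$$\int_{V_0}^0\psi\ge B\,m(-V_0/B)\ge B/12-o(B).\tag{17}$$

*Step 3: the statistic cannot avoid the gaps.* Take $\Psi$ and $C$ from Lemma A.4. Let $M_t$ be the sum, over active steps $i\le t$, of
$$\Psi(V_{i-1}+Z_i)-\Psi(V_{i-1})-D\psi(V_{i-1}+Z_i)-\eta .$$
By (c), $M$ is a supermartingale. By (b), its increments are bounded in absolute value by a constant multiple of $1+|Z_i|$.

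Split each increment according to whether $|Z_i|\le B^{1/4}$, and centre both parts. The first martingale has variance $O(B^{3/2})$ at time $d$. The absolute increments of the second have total mean $o(B)$. By Doob's and Markov's inequalities, $\max_{t\le d}M_t\le o(B)$ with probability tending to one.

Now $V_t=V_{t-1}+Z_t+\xi_t$ and $V_\tau=0$. By (a) and (b),
$$\int_{V_0}^0\psi-2C\le\Psi(V_\tau)-\Psi(V_0)\le M_\tau+D\sum_{t\le\tau}\psi(V_{t-1}+Z_t)+2\eta d+C\sum_{t\le\tau}|\xi_t|.$$
Together with (15), (17) and $d\le2B/D$, this yields
$$\sum_{t\le\tau}\psi(V_{t-1}+Z_t)\ge\frac BD\Big(\frac1{12}-\frac{4\eta}D-\frac{C'_\eta}s\Big)-o(B).$$
Substituting into (16) and (14), we find
$$s^2\Big(\frac{Dd}B-1\Big)\ge\frac{1-2\eta}{2D}\Big(\frac1{12}-\frac{4\eta}D-\frac{C'_\eta}s\Big)-o(1).$$
Let $\gamma\to\infty$, then $s\to\infty$, and then $\eta\to0$. ∎

**Walk tests.** The two remaining constructions use the following device, with a parameter $\eta>0$. Let $w_+,w_-\ge0$ be bounded functions, rescaled by a common constant so that $w_++w_-\le1$. On reading $X$, a counter moves up with probability $w_+(X)$ and down with probability $w_-(X)$. Its odds under a law $Q$ are
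$$r(Q):=\mathbb E_Qw_+/\mathbb E_Qw_- .$$

A *test of length $n$* starts at $0$. It is passed on reaching $n$, and failed on reaching $-\lceil\eta^{-1}\log(10/\delta)\rceil$. Failure sends the detector to a state that never raises an alarm. The test has $n+O(1)$ states.

By Lemma A.1, the test is passed with probability at most $r(Q)^n$, and never if $\mathbb E_Qw_+=0$. For a fixed $Q$ with $r(Q)\ge e^\eta$, it is passed with probability at least $1-\delta/10$, and its mean duration is $O(n)$.

**Proof of Theorem 3.4: upper bound.** It suffices to treat $d^*_{\rm df}$.

*Step 1: rounding.* For $\Delta>0$ and $c\in[0,\Delta]$, put $W:=\Delta\lfloor(\log L+c)/\Delta\rfloor$, with $W=-\infty$ where $L=0$. The quantity $\mathbb E_{P_0}e^W=\mathbb E_{P_1}e^{W-Z}$ is continuous in $c$, because $Z$ has a density. It is at most one at $c=0$ and at least one at $c=\Delta$. Choose $c$ to make it equal to one.

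As $\Delta\to0$, the fractional part of $(Z+c)/\Delta$ tends to the uniform law in total variation, uniformly in $c$. This is clear for step-function densities, and it extends to all densities by $L^1$ approximation. Hence $\operatorname{Var}_{P_1}(W-Z)\sim\Delta^2/12$. Since $|W-Z|\le\Delta$,
$$0=\log\mathbb E_{P_1}e^{W-Z}=\mathbb E_{P_1}(W-Z)+\tfrac12\operatorname{Var}_{P_1}(W-Z)+O(\Delta^3).$$

Truncate $W$ from above at a multiple of $\Delta$ exceeding $1/\Delta$, chosen so large that the $P_1$-mean changes by $o(\Delta^2)$. Then $e^W$ is bounded, and
$$\mathbb E_{P_0}e^W\le1,\qquad\mathbb E_{P_1}W=D-(1+o(1))\Delta^2/24.\tag{18}$$

*Step 2: the detector.* For a law $Q$, define
$$x_Q:=\mathbb E_Q(e^W-1),\qquad a_Q:=\mathbb E_Q|e^W-1|,\qquad g_Q:=\mathbb E_Q(e^{W/2}-1)^2 .$$
We have $a_{P_0}\le2$. By dominated convergence, $g_{P_0}\to\mathbb E_{P_0}(\sqrt L-1)^2>0$ as $\Delta\to0$. So there is $\beta>0$ with $g_{P_0}\ge2e\beta a_{P_0}$ for all small $\Delta$.

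For large $s$, put
$$\eta:=s^{-3},\qquad\Delta:=(s-3-1/\beta)^{-1},\qquad n:=\lceil B/\beta\rceil,\qquad h:=B+n\eta .$$
Then $h\le2B\le2\beta n$ for large $\gamma$. The detector runs three stages in turn.

1. A test of length $\lceil B\rceil$, with $w_+=(e^{W/2}-1)^2$ and $w_-=e\beta|e^W-1|$.
2. A test of length $n$, with $w_+=e^\eta(1-e^W)^+$ and $w_-=(e^W-1)^+$.
3. A CUSUM with increments $W(X_t)$, which raises the alarm on reaching $h$.

The number of states is $B+B/\beta+h/\Delta+O(1)$. For large $s$, this is at most $sB$ for all large $\gamma$.

*Step 3: validity under every $Q$.* If $a_Q=0$, the first test is never passed. If $g_Q<\beta a_Q$, it is passed with probability at most $e^{-B}=1/\gamma$. So assume $g_Q\ge\beta a_Q>0$, and drop the subscript $Q$.

The second test has odds $e^\eta(a-x)/(a+x)$. When $x>0$, these are at most $e^{\eta-2x/a}\le e^{\eta-2\beta x/g}$. So, for either sign of $x$, it is passed with probability at most
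$$\exp(n\eta-hx^+/g).$$

For $\theta\in[1/2,1]$, convexity in $\theta$ gives
$$\mathbb E_Qe^{\theta W}-1\le(2\theta-1)x+(2-2\theta)\frac{x-g}2=\theta x-(1-\theta)g .$$
If $x<g$, the right side is nonpositive at $\theta=g/(g+x^+)$, and this $\theta$ is at least $1-x^+/g$. By Ville's inequality and a union bound over starting times, the CUSUM reaches $h$ within $m$ steps with probability at most
$$m\exp(-h+hx^+/g).$$
This bound is trivial if $x\ge g$. By the strong Markov property the two bounds multiply, so $\mathbb P_{Q,\infty}(\tau\le m)\le me^{n\eta-h}=m/\gamma$.

*Step 4: delay.* Under $P_0$ both tests have odds at least $e^\eta$. Since $B=o(N)$, both are passed by time $N$ with probability at least $1-\delta/5-o(1)$. An alarm by time $2N$ has probability at most $2N/\gamma\to0$.

After the change, the CUSUM reaches $h$ within $(1+\eta)h/\mathbb E_{P_1}W$ steps with probability tending to one. By (18),
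$$\limsup_{\gamma\to\infty}\frac{D\,d^*_{\rm df}(sB)}B\le\frac{(1+\eta)(1+\eta/\beta)D}{\mathbb E_{P_1}W}=1+\frac{1+o(1)}{24Ds^2}\qquad(s\to\infty).$$
∎

**Proof of Corollary 3.5.** Part 1 follows from Theorem 3.4, since $d^*_{\rm or}$ is nonincreasing.

For part 2, suppose such an $s$ exists. For each $N$, redirect all states above $s\log(2N)$ to one state that never raises an alarm, and put $\gamma:=N/\alpha$. Fix $A>1/D$. For large $N$ the resulting detector has three properties.

- It has at most $(s+1)\log\gamma$ states.
- It satisfies (1) under $P_0$ for all $m\ge N$.
- It satisfies (5) with $1-\delta=(1-\alpha)/2$ and $d=\lceil A\log(2N)\rceil\le N$.

The lower bound in Theorem 3.4 used nothing else. Enlarging $s$ if necessary and taking $A$ close to $1/D$ gives a contradiction. ∎

**Proof of Theorem 3.6: lower bounds.** Put $v(y):=\mathbb E_1^y\rho^\tau$ and $G:=\{y\in\mathcal S:v(y)\ge p/16\}$. We bound the sizes of $G$ and of its complement separately.

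The state $x$ of Lemma A.2 has $v(x)\ge p/8$, so $x\in G$. Kill the detector with probability $1/d$ before each step. Then $v(x)$ is the $\mathbb P_1^x$-probability of an alarm before killing. Paths that visit $\mathcal S\setminus G$ contribute at most $p/16$ to it. So with probability at least $p/16$ the alarm is reached without leaving $G$.

By Lemma A.3, $u(x)\ge e^{-\ell|G|}p/16$. Comparing with Lemma A.2 gives
$$\ell|G|\ge\log\frac{p^2\gamma}{96\,d}.\tag{19}$$
This proves the first bound in (6).

Now suppose that (1) also holds for $P=P_1$. For $y\in\mathcal S\setminus G$ we have $\mathbb P_1^y(\tau\le d)\le4v(y)<p/4$. So (5) at $T=N$ gives $\mathbb P_{P_0,\infty}(Y_N\in G)\ge3p/4$.

Let $\sigma\ge0$ be the hitting time of $G\cup\{\dagger\}$, and put $\bar\rho:=1-1/N\ge\rho$. Then $\mathbb E_{P_0,\infty}\bar\rho^{\,\sigma}\ge3p/16$. Apply the strong Markov property at $\sigma$, and then Lemma A.3 to $\mathcal S\setminus G$. The second step is trivial if $Y_0\in G$. This gives
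$$\mathbb E_{P_1,\infty}\bar\rho^{\,\tau}\ge\frac p{16}\,\mathbb E_{P_1,\infty}\bar\rho^{\,\sigma}\ge\frac{3p^2}{256}\,e^{-\ell(S-|G|)} .$$

The left side equals $\mathbb P_{P_1,\infty}(\tau\le\Gamma)$, where $\Gamma$ is independent with $\mathbb P(\Gamma\ge i)=\bar\rho^{\,i}$. By (1), it is at most $\mathbb E(N+\Gamma)/\gamma\le2N/\gamma$. Thus
$$\ell(S-|G|)\ge\log\frac{3p^2\gamma}{512N}.$$
Adding (19) proves the second bound in (6). ∎

**Proof of Theorem 3.6: upper bounds.** Fix $\eta\in(0,\ell/3)$ and put $\ell':=\ell-3\eta$. Choose disjoint sets $U_+,U_-$ of positive $P_0$-probability with
$$\frac{P_1(U_+)}{P_0(U_+)}\ge e^{\ell-\eta}\,\frac{P_1(U_-)}{P_0(U_-)} .$$
Define two walks.

- Walk 1 has $w_+=e^\eta\mathbf 1_{U_+}/P_1(U_+)$ and $w_-=\mathbf 1_{U_-}/P_1(U_-)$.
- Walk 0 has $w_+=e^\eta\mathbf 1_{U_-}/P_0(U_-)$ and $w_-=\mathbf 1_{U_+}/P_0(U_+)$.

Their odds satisfy $r_1(P_1)=r_0(P_0)=e^\eta$. For every $Q$ that charges both sets, the dependence on $Q$ cancels in the product of the odds, and
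$$r_0(Q)\,r_1(Q)\le e^{-\ell'}.\tag{20}$$
For any other $Q$, one of the two walks never moves up. By (20), $r_1(P_0)\le e^{-\ell'}$.

Put $\pi_1:=20/(\delta N)$ and $\pi_2:=\min(1,B^2/d)$, and let
$$n:=\Big\lceil\frac{\log(\pi_1\gamma)}{\ell'}\Big\rceil,\qquad n':=1+\Big\lceil\frac{\log(20N\pi_2/\delta)}{\ell'}\Big\rceil .$$
The detector runs four stages in turn.

1. Wait in one state, and leave it with probability $\pi_1$ at each step.
2. Run walk 0 as a test of length $n$.
3. Run walk 1, reflected at $0$ and with its move probabilities multiplied by $\pi_2$, until it reaches $n'$.
4. Run walk 1 as a test of length $n$, and raise the alarm if it is passed.

*Size.* The number of states is $2n+n'+O(1)=\log\{\gamma^2/(Nd)\}/\ell'+O(\log B)$.

*Validity.* An alarm by time $m$ requires leaving stage 1 by time $m$ and passing both tests. By (20), this has probability at most $m\pi_1e^{-n\ell'}\le m/\gamma$ under every $Q$.

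*Detection.* Each of the following has probability at most $\delta/10+o(1)$.

- Stage 1 lasts more than $N/2$ steps.
- Under $P_0$, stage 2 fails or lasts more than $N/2$ steps.
- Under $P_0$, stage 3 ends by time $2N$. Indeed, on average at most $2N\pi_2$ excursions from $0$ start by then, and each reaches $n'$ with probability at most $e^{-\ell'(n'-1)}$.
- Under $P_1$, stage 4 fails.

Under $P_1$, from any state of stage 3, the last two stages have mean duration $O(B/\pi_2)=o(d)$. Thus (5) holds for large $\gamma$.

For the oracle, use stage 3 alone, with $n':=1+\lceil\log(\gamma\pi_2)/\ell'\rceil$, and raise the alarm on reaching $n'$. The same excursion bound gives (1) under $P_0$. The same duration bound and $N=o(\gamma)$ give (5). In both cases, let $\eta\to0$. ∎

**Proof of Lemma A.1.** Part 1 is the classical gambler's ruin bound together with Wald's identity.

For part 2, the cases $q_+\in\{0,1\}$ are trivial. Otherwise put $z:=q_-/q_+$. From $1$, the walk is absorbed at $H$ with probability $\pi=1/(1+z+\dots+z^{H-1})$. Let $g_j$ be the mean number of visits to $j$ before absorption, with $g_H:=0$.

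Counting net crossings of the edge $(j,j+1)$ gives $q_+g_j-q_-g_{j+1}=\pi$. Hence
$$g_j=\frac\pi{q_+}(1+z+\dots+z^{H-1-j})\le g_1\le\frac1{q_+}.$$
Also $q_-g_1=1-\pi\le1$. So every $g_j$ is at most $2$, which proves the first bound.

For the second bound, assume $q_+\ge1/2$ by symmetry. The squared position minus the time is then a submartingale up to absorption. ∎

**Proof of Lemma A.2.** Work under $\mathbb P_{P_0,\infty}$. Let $\Gamma$ be independent with $\mathbb P(\Gamma\ge i)=\rho^i$, so that $\mathbb E\Gamma\le d\le N$. By the Markov property and (1),
$$\sum_{T\in I_N}\mathbb E[u(Y_T);\tau>T]=\mathbb E\sum_{T\in I_N,\,T<\tau}\rho^{\tau-T}\le d\,\mathbb E\rho^{(\tau-2N)^+}=d\,\mathbb P(\tau\le2N+\Gamma)\le\frac{3Nd}\gamma .$$
So some $T\in I_N$ has $\mathbb E[u(Y_T);\tau>T]\le3d/\gamma$. For this $T$, Markov's inequality gives
$$\mathbb P\{\tau>T,\ u(Y_T)>6d/(p\gamma)\}\le p/2.$$
On the other hand, (5) says that $\mathbb E[\mathbb P_1^{Y_T}(\tau\le d);\tau>T]\ge p$. The states with $u\le6d/(p\gamma)$ thus contribute at least $p/2$, so one of them has the required property. ∎

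**Proof of Lemma A.3.** Treat killing as a move to a cemetery state. We use the spanning-forest formula of Freidlin and Wentzell (2012, Chapter 6, Lemma 3.3), which applies to a finite chain that can leave $G$ from every state of $G$.

A forest assigns one outgoing arrow to each state of $G$ and has no cycles. Its weight is the product of the transition probabilities of its arrows. The formula states that the probability of exiting into $G'$ from $y$ is the total weight of the forests in which the path from $y$ ends in $G'$, divided by the total weight of all forests.

Every weight is a product of exactly $|G|$ transition probabilities. Under $P_1$, each of these lies between $\operatorname{ess\,inf}L$ and $\operatorname{ess\,sup}L$ times its value under $P_0$. This includes the killing probability, because $\operatorname{ess\,inf}L\le1\le\operatorname{ess\,sup}L$. Bounding the numerator and the denominator separately proves the lemma. ∎

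**Proof of Lemma A.4.** Let $\zeta$ be the density of $Z$, and write $(\mathsf Pg)(v):=\mathbb Eg(v+Z)$. Put $\chi(y):=\mathbb P(Z>y)$ for $y>0$, and $\chi(y):=-\mathbb P(Z<y)$ for $y<0$. Then $\chi\in L^1$ and $\int\chi=D$. So $a:=\chi-D\zeta$ has integral zero.

For a random walk whose steps have a density, $\|\zeta^{*n}(\cdot-y)-\zeta^{*n}\|_1\to0$ for every fixed $y$ (Thorisson, 2000, Chapter 3, Section 6). By dominated convergence, we may fix $n$ with
$$\|a*\zeta^{*n}\|_1\le\int|a(y)|\,\|\zeta^{*n}(\cdot-y)-\zeta^{*n}\|_1\,dy\le\eta .$$
This $n$ does not depend on $\psi$. Define
$$g(v):=\int\psi(v+y)a(y)\,dy,\qquad\Psi(v):=\int_0^v\psi+\sum_{i=0}^{n-1}(\mathsf P^ig)(v).$$

By Fubini's theorem, $\mathbb E\int_v^{v+Z}\psi=\int\psi(v+y)\chi(y)\,dy=D\,\mathsf P\psi(v)+g(v)$. The sum telescopes under $\mathsf P-I$, so
$$\mathsf P\Psi-\Psi=D\,\mathsf P\psi+\mathsf P^ng.$$
Since $\|\mathsf P^ng\|_\infty\le\|a*\zeta^{*n}\|_1\le\eta$, this proves (c).

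The sum in $\Psi$ is bounded by $n\|a\|_1$, which proves (a). A shift by $z$ changes it by at most $n\|a(\cdot-z)-a\|_1$. This quantity is bounded, tends to zero as $z\to0$, and does not depend on $\psi$. It is therefore at most $\eta+C'|z|$ for some constant $C'$. As $v\mapsto\int_0^v\psi$ is $1$-Lipschitz, (b) follows. ∎
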